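\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{eg}[lma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\X}{{\mathsf{X}}}
\newcommand{\Oo}{{\mathcal{O}}}
\newcommand{\Nuc}{{\mathcal{N}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\Iess}{I_{\mathrm{ess}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Ideals of $C^*$-algebras of contracting self-similar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all ideals of the Nekrashevych $C^*$-algebra of a contracting self-similar group and of its dense complex $\ast$-subalgebra. One finite marked poset describes both lattices, and taking closures identifies the graded ideals with the gauge-invariant ones. This extends the theorem of Gardella, Nekrashevych, Steinberg and Vdovina that one algebra is simple exactly when the other is. We find which marked posets occur, and their largest size for each size of the nucleus. The poset can be computed from the nucleus in polynomial time, and so can the set of characteristics in which the algebra is simple. The previous bound for deciding simplicity was exponential.
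\end{abstract}

\maketitle

\section{Introduction}
For an amenable Hausdorff ample groupoid, the complex Steinberg algebra and the $C^*$-algebra are simple under the same conditions, namely minimality and effectiveness~\cite{BCFS}. Without the Hausdorff property, a minimal effective groupoid can still have a nonzero essential (or singular) ideal~\cite{Nek16,CEPSS,SS21}. Much recent work concerns the vanishing of this ideal~\cite{BGHL,Hume,Hume2} and the density of its algebraic part~\cite{GH,MS}. When it does not vanish, one would like to know which ideals lie inside it. The open invariant sets of units give no information here, since they are all trivial.

The algebras $\C(G,\X)\subseteq\Oo(G,\X)$ that Nekrashevych attached to a self-similar group~\cite{Nek09,Nek16} are a standard source of such examples. Suppose that the group is contracting, with nucleus $\Nuc$. Steinberg and Szak\'acs~\cite{SS23} showed that the fields $K$ for which $K(G,\X)$ is simple can be determined from $\Nuc$. Gardella, Nekrashevych, Steinberg and Vdovina proved that $\Oo(G,\X)$ is simple if and only if $\C(G,\X)$ is, and that this can be decided in time exponential in $|\Nuc|$ \cite[Theorems~5.2 and~6.6]{GNSV}. Yoshida~\cite{Yos} had obtained the equivalence for multispinal groups. Later, Aakre~\cite{Aakre} treated contracting self-similar groupoids, and Gonzales and Hume showed that the algebraic essential ideal of a contracting group is dense in the essential ideal~\cite[Corollary~6.4]{GH}. These results all concern a single ideal. Christensen and Neshveyev~\cite{CN} describe whole primitive ideal spaces for a class of self-similar actions on graphs, but their groupoids are Hausdorff.

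In this paper, we describe every ideal of both algebras, for every contracting group. We construct a finite poset $P$ and a subset $P^\circ$ of \emph{circular} elements. The graded ideals of $\C(G,\X)$ correspond, by taking closures, to the gauge-invariant ideals of $\Oo(G,\X)$, and both correspond to the down-sets of $P$ (Theorem~\ref{t:graded}). An arbitrary ideal involves in addition an ideal of $\C[z,z^{-1}]$, respectively of $C(\T)$, at each circular element (Theorem~\ref{t:main}). The answer thus has the same form as for the algebras of a finite graph~\cite{aHR,AAS}. The simplicity theorem of~\cite{GNSV} is the case $|P|=1$, and the density result just quoted is the case of one particular gauge-invariant ideal. We show that
\[|P|\leq|\Nuc|-\lceil\log_2|\Nuc|\rceil,\]
and that equality occurs for every size of the nucleus. The only restriction on the pair $(P,P^\circ)$ is that $P$ has a greatest element, which is not circular (Theorem~\ref{t:sharp}). Both the finiteness and the correspondence fail for general automaton groups (Example~\ref{e:noncontracting}).

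We also replace the exponential bound of~\cite{GNSV} by a polynomial one. From the nucleus one can compute in polynomial time the characteristics in which $K(G,\X)$ is simple (Theorem~\ref{t:fields}), as well as the pair $(P,P^\circ)$, and hence both ideal lattices (Theorem~\ref{t:compute}). Simplicity of $\Oo(G,\X)$ is even decidable in $\mathsf{NC}^2$, and it is $\mathsf{NL}$-hard (Theorem~\ref{t:nc}). We do not know whether it lies in $\mathsf{NL}$.

Two ideas of~\cite{GNSV} are used throughout: the matrix entries of a gauge-invariant element accumulate in the span of the nucleus, and periodic words give rise to finite subgroups of the nucleus. To these we add a lower bound for the matrix entries that holds in quotients, a list of at most $|\Nuc|^2$ periodic words that detects all invariant ideals, and a compression along each such word onto Toeplitz operators.

\section{Preliminaries on contracting self-similar groups}

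Let $\X$ be a finite alphabet with $|\X|\geq2$. The sets of finite, nonempty finite and infinite words are $\X^*$, $\X^+$ and $\X^\omega$. A group $G$ acting faithfully on $\X^*$ and preserving length is \emph{self-similar} if for $g\in G$ and $v\in\X^*$ there is a \emph{section} $g|_v\in G$ with $g(vw)=g(v)g|_v(w)$ for all $w$. It is \emph{contracting} if some finite subset of $G$, closed under sections, contains $g|_v$ for each $g\in G$ and all sufficiently long $v$. The least such subset is the \emph{nucleus} $\Nuc$. It contains $1$ and is closed under inverses; see~\cite[Section~2.11]{Nek05}. Except in Example~\ref{e:noncontracting}, $(G,\X)$ is contracting and $n=|\Nuc|$.

\begin{df}
For a field $K$, let $K(G,\X)$ be the algebra obtained from the group algebra $KG$ by adjoining elements $s_x,s_x^*$, for $x\in\X$, with the relations
\[gs_x=s_{g(x)}g|_x,\qquad s_x^*s_y=\delta_{x,y},\qquad\sum_{x\in\X}s_xs_x^*=1.\]
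The algebra $L=\C(G,\X)$ is a $\ast$-algebra with $g^*=g^{-1}$, and $\Oo=\Oo(G,\X)$ is its enveloping $C^*$-algebra.
\end{df}

The groupoid model shows that $L$ embeds in $\Oo$; see~\cite[Sections~2 and~4]{GNSV}. Write $s_v=s_{x_1}\cdots s_{x_k}$ for $v=x_1\cdots x_k$. The \emph{monomials} $s_ugs_v^*$ span $K(G,\X)$, which is graded by $\deg(s_ugs_v^*)=|u|-|v|$. The action on the vector space with basis $\X^\omega$ shows that $s_ug$ determines $u$ and $g$. For all $a$ and all $j,k\geq0$ we have
\begin{equation}\label{eq:matrix}
a=\sum_{u\in\X^j,\,v\in\X^k}s_u(s_u^*as_v)s_v^*.
\end{equation}
If $b$ is a monomial, then by contraction all sufficiently long words $v$ satisfy
\begin{equation}\label{eq:contract}
bs_v=0\quad\text{or}\quad bs_v=s_ug\ \text{ with }g\in\Nuc\text{ and }|u|=|v|+\deg b.
\end{equation}
In particular the algebras are finitely generated. We write $K^{\Nuc}$ for the span of $\Nuc$ in $KG$, and $V$ for its image in $K(G,\X)$.

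The gauge action $\gamma$ of $\T$ on $\Oo$ is given by $\gamma_\lambda(b)=\lambda^{\deg b}b$ on monomials. Ideals of $C^*$-algebras, and sums of such ideals, are always understood to be closed. An \emph{invariant} ideal is a graded ideal of $K(G,\X)$ or a gauge-invariant ideal of $\Oo$. For ideals of $L$, being graded is the same as being gauge-invariant. The ideal generated by $a$ is denoted by $\gen a$.

For $v\in\X^*$, write $g\equiv_vh$ if $gs_v=hs_v$, that is, if $g(v)=h(v)$ and $g|_v=h|_v$. We say that $v$ \emph{annihilates} $c\in KG$ if the coefficients of $c$ sum to zero over every class of $\equiv_v$. In that case every $vv'$ annihilates $c$ as well. We use the following results of Steinberg and Szak\'acs~\cite[Theorem~2.1 and Section~5.1]{SS23}; for the grading, see also~\cite[Section~4]{GNSV}.

\begin{thm}\label{t:SS}
Let $K$ be a field and let $c\in KG$.
\begin{enumerate}
\item The image of $c$ in $K(G,\X)$ is zero if and only if all sufficiently long words annihilate $c$.
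\item The algebra $K(G,\X)$ has a greatest proper ideal $\Iess$, which is graded. It contains the image of $c$ if and only if for every $u\in\X^*$ there is $v\in\X^*$ such that $uv$ annihilates $c$.
\end{enumerate}
\end{thm}

For $w\in\X^+$, let $H_w$ be the group of all $g\in G$ that commute with $s_w$, that is, satisfy $g(w)=w$ and $g|_w=g$. These groups appear in~\cite[Section~6]{GNSV}. They are contained in $\Nuc$, so the directed union
\[H_{w^\infty}=\bigcup_{k\geq1}H_{w^k}\]
is a finite group, equal to some $H_{w^k}$. The relations $\equiv_{w^{jk}}$ are trivial on it. By Theorem~\ref{t:SS}(1), we may therefore regard $KH_{w^\infty}$ as a subalgebra of $K(G,\X)$ contained in $V$.

\section{Invariant ideals are detected on finite subgroups}

We first show that $V$ separates invariant ideals. The compactness argument at the end of the proof comes from~\cite[Theorem~5.2]{GNSV}. There the entries are kept away from zero by evaluating at a germ, which is not possible in a quotient. We use instead the polynomial growth of orbits~\cite[Section~2.13]{Nek05} and an averaging argument familiar from property~A in coarse geometry~\cite[Chapter~11]{Roe}.

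\begin{lma}\label{l:nucleus}
Let $I\subsetneq I'$ be invariant ideals of $K(G,\X)$, or of $\Oo$. Then $I\cap V\neq I'\cap V$.
\end{lma}
\begin{proof}
In $K(G,\X)$, take a homogeneous $a\in I'\setminus I$. By~\eqref{eq:contract}, all $s_u^*as_v$ with $|u|=|v|+\deg a$ and $|v|$ large lie in $I'\cap V$. By~\eqref{eq:matrix}, one of them is not in $I$.

Now consider $\Oo$, and let $\pi\colon\Oo\to\Oo/I$ be the quotient map. Averaging a positive element of $I'\setminus I$ over $\gamma$ and rescaling gives a gauge-invariant $a\in I'$ with $\|\pi(a)\|=1$. Choose $b\in L$ of degree zero with $\|a-b\|<1/8$. Choose $l$ so that $b$ is a linear combination of monomials $s_ugs_v^*$ with $u,v\in\X^l$ and $g\in\Nuc$.

For $k\geq l$, make $\X^k$ into a graph by joining $vw$ to $ug(w)$ whenever $u,v\in\X^l$, $w\in\X^{k-l}$ and $g\in\Nuc$. Every vertex has at most $D=n|\X|^l$ neighbours, itself included, and $s_x^*bs_y=0$ unless $x,y\in\X^k$ are neighbours. Choose $m$ with $\Nuc^2|_{\X^m}\subseteq\Nuc$. By induction, $\Nuc^{2^j}|_{\X^{jm}}\subseteq\Nuc$. So the image of a given word under an element of $\Nuc^{2^j}$ is determined by its first $jm$ letters and one element of $\Nuc$. Thus a ball of radius $2^j$ has at most $n|\X|^{l+jm}$ points, and the graphs have polynomial growth, uniformly in $k$.

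Fix $0<\beta<1$ with $(1-\beta^2)D\|b\|<1/4$. By the growth bound, there is a constant $C$ such that $\sum_{y}\beta^{\dist(x,y)}\leq C$ for all $k\geq l$ and $x\in\X^k$, where $\beta^\infty=0$. For $x,y,v\in\X^k$, put
\[\varphi_v(x)=\beta^{\dist(x,v)}\Big(\sum_{v'}\beta^{2\dist(x,v')}\Big)^{-1/2},\qquad\kappa(x,y)=\sum_v\varphi_v(x)\varphi_v(y).\]
Then $\kappa(x,x)=1$ and $0\leq\kappa\leq1$. Since $\varphi_v(x)\leq\beta^{\dist(x,v)}$, the row and column sums of $\kappa$ are at most $C^2$. If $x$ and $y$ are neighbours, then $\varphi_v(y)\geq\beta^2\varphi_v(x)$, and so $\kappa(x,y)\geq\beta^2$. With $F_v=\sum_x\varphi_v(x)s_xs_x^*$, the map
\[\Theta(c)=\sum_vF_vcF_v=\sum_{x,y}\kappa(x,y)\,s_x(s_x^*cs_y)s_y^*\]
is unital and completely positive, hence contractive.

By the Schur test, the norm of an operator matrix is at most the largest row or column sum of the norms of its entries. This gives $\|\Theta(b)-b\|\leq(1-\beta^2)D\|b\|<1/4$, so $\|\Theta(a)-a\|<1/2$. A second application of the test gives
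\[\tfrac12\leq\|\pi(\Theta(a))\|\leq C^2\max_{x,y\in\X^k}\|\pi(s_x^*as_y)\|.\]
For each $k\geq l$, let $a_k=s_x^*as_y\in I'$ realize this maximum. The sequence $(a_k)$ is bounded. Its distance to $V$ tends to zero, by~\eqref{eq:contract} and because $a$ is a limit of elements of $L$ of degree zero. As $V$ is finite dimensional, a subsequence converges to some $c\in I'\cap V$, and $\|\pi(c)\|\geq1/(2C^2)$.
\end{proof}

For words $u,v$ of equal length, define a linear operator $M_{u,v}$ on $K^{\Nuc}$ by
\[M_{u,v}(g)=\begin{cases}g|_v,&\text{if }g(v)=u,\\0,&\text{otherwise.}\end{cases}\]
It induces the map $a\mapsto s_u^*as_v$ on $V$, and $M_{u',v'}M_{u,v}=M_{uu',vv'}$. A word $v$ annihilates $c$ exactly when $M_{u,v}c=0$ for all $u$. The operators $M_{u,v}$ with $u,v\in\X^+$ span a possibly non-unital algebra $\mathcal M$. Fix a set $\B$ of pairs of nonempty words whose operators form a basis of $\mathcal M$. Note that $|\B|\leq n^2$. The next proposition strengthens~\cite[Proposition~6.4]{GNSV}.

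\begin{prop}\label{p:detect}
Let $I\subsetneq I'$ be invariant ideals of $K(G,\X)$, or of $\Oo$ with $K=\C$. Then $I\cap KH_{v^\infty}\neq I'\cap KH_{v^\infty}$ for some $(u,v)\in\B$.
\end{prop}
\begin{proof}
The $\mathcal M$-module $W=(I'\cap V)/(I\cap V)$ is nonzero by Lemma~\ref{l:nucleus}. By~\eqref{eq:matrix}, $\mathcal M^kW\neq0$ for all $k$. A finite-dimensional algebra spanned by nilpotent elements is nilpotent, by a theorem of Wedderburn~\cite{Wed}. Hence there is $(u,v)\in\B$ such that $M_{u,v}$ is not nilpotent on $W$.

This operator comes from a partial map of the finite set $\Nuc$, so some power $M_{u^k,v^k}$ is idempotent. The range of that power is spanned by
\[Y=\{g\in\Nuc\mid g(v^k)=u^k,\ g|_{v^k}=g\}.\]
Since the power is nonzero on $W$, some $a\in I'\setminus I$ is a linear combination of elements of $Y$. For $g,h\in Y$ we have $h^{-1}gs_{v^k}=h^{-1}s_{u^k}g=s_{v^k}h^{-1}g$. Thus, for any $h\in Y$, the element $h^{-1}a\in I'\setminus I$ lies in $KH_{v^\infty}$.
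\end{proof}

\section{Compression along a periodic word}\label{s:compress}

In this section and the next, $(A,R)$ stands for either of the pairs
\[(L,\C[z,z^{-1}])\qquad\text{and}\qquad(\Oo,C(\T)).\]
Fix $w\in\X^+$ and put $H=H_{w^\infty}$. Let $\Sigma$ be the monoid of all isometries of the form $s_ug$ that commute with some positive power of $s_w$. It contains $s_w$, and its elements of degree zero form $H$. Choose $\tau\in\Sigma$ of least positive degree.

\begin{lma}\label{l:monoid}
With this notation, the following hold.
\begin{enumerate}
\item If $s_ug\in\Sigma$, then $u$ is a prefix of $w^\infty$.
\item $\Sigma=\{\tau^ih\mid i\geq0,\ h\in H\}$, and there is an automorphism $\theta$ of $H$ with $h\tau=\tau\theta(h)$ for all $h\in H$.
\item If $b$ is a monomial with $\deg b\geq0$, then $\tau^{*k}b\tau^k\in\Sigma\cup\{0\}$ for all large $k$.
\end{enumerate}
\end{lma}
\begin{proof}
Write $s=s_w$. If $s_ug$ commutes with $s^k$, then $ug(w^k)=w^ku$. Taking $k$ large gives (1).

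Let $\sigma_1,\sigma_2\in\Sigma$ with $\deg\sigma_1\leq\deg\sigma_2$. By (1), $\sigma_3=\sigma_1^*\sigma_2$ has the form $s_ug$, and $\sigma_2=\sigma_1\sigma_3$. If $s^k$ commutes with $\sigma_1$ and $\sigma_2$, then $\sigma_1\sigma_3s^k=\sigma_1s^k\sigma_3$, so $\sigma_3\in\Sigma$. Repeated division by $\tau$ now gives the description of $\Sigma$. It also follows that $\tau^*\Sigma\tau\subseteq\Sigma$, and that $h\tau=\tau\theta(h)$ defines an endomorphism $\theta$ of $H$. If $\theta(h)=1$, then $hs=s$, because $s\in\tau\Sigma$. For suitable $k$ we then have $s^k=hs^k=s^kh$, so $h=1$. As $H$ is finite, (2) follows.

For (3), put $b_k=s^{*k}bs^k$. By~\eqref{eq:contract}, for large $k$ this is zero or one of the finitely many elements $s_ug$ with $|u|=\deg b$ and $g\in\Nuc$. So there are such a $k$ and an $m\geq1$ with $b_k=b_{k+m}=s^{*m}b_ks^m$. If $b_k\neq0$, then $b_ks^m=s_{u'}g'$, where $u'$ must begin with $w^m$. Hence $b_ks^m=s^ms^{*m}b_ks^m=s^mb_k$, and $b_k\in\Sigma$. Writing $s^k=\tau^ih$, we obtain $\tau^{*i}b\tau^i=hb_kh^{-1}\in\Sigma\cup\{0\}$. The same holds for larger exponents, since $\tau^*\Sigma\tau\subseteq\Sigma$.
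\end{proof}

\begin{df}\label{d:periodic}
A \emph{periodic character} is a pair $(w,\chi)$, where $w\in\X^+$ and $\chi$ is an irreducible complex character of $H=H_{w^\infty}$. Let $e_\chi\in\C H$ be the corresponding minimal central projection. Choose a minimal projection $e\leq e_\chi$ of $\C H$. Let $m\geq1$ be least with $\theta^m(e_\chi)=e_\chi$, and choose $c\in\C H$ with $c^*c=e$ and $cc^*=\theta^m(e)$. We put
\[t=\tau^mc,\qquad r=e-tt^*.\]
\end{df}

Clearly $\gen e=\gen{e_\chi}$. We have $t^*t=e$ and $et=t=te$, so $t$ is an isometry of the corner $eLe$. It is homogeneous, and $1\leq\deg t\leq n|w|$ because $m\leq n$. Moreover, $t^k=\tau^{mk}c_k$, where the partial isometry $c_k$ spans the one-dimensional space $\theta^{mk}(e)\,\C H\,e$.

Define a linear map $T\colon\C[z,z^{-1}]\to eLe$ by $T(1)=e$, $T(z^i)=t^i$ and $T(z^{-i})=t^{*i}$ for $i>0$. Since $T(f)$ is a compression of $f(U)$ for a unitary extension $U$ of $t$, we have $\|T(f)\|\leq\|f\|_\infty$. The $C^*$-algebra generated by an isometry has a character. Composing it with the gauge action gives, for each $\zeta\in\T$, a character that sends $T(f)$ to $f(\zeta)$. So $T$ extends to a linear isometry $C(\T)\to e\Oo e$, and $T(f)\geq0$ implies $f\geq0$. Writing $\hat f(i)$ for the Fourier coefficients and using $rt=0$, we get
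\begin{equation}\label{eq:toeplitz}
T(f)t=T(zf),\qquad t^*T(f)=T(z^{-1}f),\qquad rT(f)r=\hat f(0)r.
\end{equation}

\begin{prop}\label{p:rho}
There is a linear contraction $\rho\colon\Oo\to C(\T)$ such that $\rho(L)=\C[z,z^{-1}]$, $\rho\circ T=\mathrm{id}$ and
\[\lim_{k\to\infty}t^{*k}bt^k=T(\rho(b))\qquad(b\in\Oo).\]
For $b\in L$ the sequence is eventually constant. If $J$ is an ideal of $A$, then the following hold.
\begin{enumerate}
\item $\rho(J)=\{f\in R\mid T(f)\in J\}$, and this is an ideal of $R$. The map $J\mapsto\rho(J)$ preserves sums and intersections.
\item If $\rho(J)\neq0$, then $r\in J$.
\item The ideals $\rho(\gamma_\lambda(J))$, for $\lambda\in\T$, are the rotations of $\rho(J)$. If $J$ is invariant, then $\rho(J)=R$ when $e\in J$, and $\rho(J)=0$ otherwise.
\item If $A=L$, then $\rho(\overline J)=\overline{\rho(J)}$. If $A=\Oo$, then $\rho(J\cap L)=\rho(J)\cap\C[z,z^{-1}]$.
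\end{enumerate}
\end{prop}
\begin{proof}
For $h\in H$, the element $e\tau^ihe=\tau^i\theta^i(e)he$ is zero unless $m$ divides $i$, and in that case it is a scalar multiple of $T(z^{i/m})$. Let $b$ be a monomial of nonnegative degree. By Lemma~\ref{l:monoid}, for large $k$ the element
\[t^{*k}bt^k=ec_k^*(\tau^{*mk}b\tau^{mk})c_ke\]
lies in the span of $e\Sigma e$, and hence equals $T(f)$ for a polynomial $f$. Since $t^*T(f)t=T(f)$, the sequence is constant from then on. Adjoints and linearity give the assertion for all $b\in L$. The maps $b\mapsto t^{*k}bt^k$ are contractive and $T$ is isometric, so the limit exists in $T(C(\T))$ for every $b\in\Oo$. This defines $\rho$.

If $b\in J$, then $T(\rho(b))\in J$. Together with $\rho\circ T=\mathrm{id}$, this gives the formula in (1). The formula shows that $\rho(J)$ is closed when $A=\Oo$, that it is an ideal by~\eqref{eq:toeplitz}, and that intersections are preserved. Sums are preserved by linearity and continuity. The same observations prove (4).

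A nonzero ideal of $R$ contains some $f$ with $\hat f(0)\neq0$, so (2) follows from~\eqref{eq:toeplitz}. Finally, $\rho(\gamma_\lambda(b))(z)=\rho(b)(\lambda^{\deg t}z)$. The only rotation-invariant ideals of $R$ are $0$ and $R$, and $e=T(1)$. This proves (3).
\end{proof}

\section{The ideals of $\Oo(G,\X)$ and of $\C(G,\X)$}

\begin{df}
Let $P=P(G,\X)$ be the set of ideals $Le_\chi L$, where $(w,\chi)$ runs over all periodic characters, ordered by inclusion. If $(w,\chi)$ represents $p\in P$, we write $I_p$ for the ideal of $A$ generated by $e_\chi$. We put $I_p^-=\sum_{q<p}I_q$.
\end{df}

A \emph{down-set} of $P$ is a subset that contains every element below any of its elements.

\begin{thm}\label{t:graded}
Let $(G,\X)$ be a contracting self-similar group.
\begin{enumerate}
\item The maps $I\mapsto\overline I$ and $J\mapsto J\cap\C(G,\X)$ are mutually inverse lattice isomorphisms between the graded ideals of $\C(G,\X)$ and the gauge-invariant ideals of $\Oo(G,\X)$.
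\item In either algebra, $U\mapsto\sum_{p\in U}I_p$ is an isomorphism from the lattice of down-sets of $P$ onto the lattice of invariant ideals.
\item Every element of $P$ is represented by some $(v,\chi)$ with $(u,v)\in\B$. The poset $P$ is finite and has a greatest element.
\end{enumerate}
\end{thm}
\begin{proof}
Let $I$ be an invariant ideal of $A$. Let $I_0$ be generated by those $e_\chi\in I$ that come from periodic characters $(v,\chi)$ with $(u,v)\in\B$. An ideal of $\C H_{v^\infty}$ is generated by the minimal central projections in it. So $I_0$ and $I$ have the same intersection with each of these group algebras, and $I_0=I$ by Proposition~\ref{p:detect}. In particular, an invariant ideal is determined by the projections $e_\chi$ that it contains.

By Proposition~\ref{p:rho}(3) and (4), a graded ideal of $L$ and its closure contain the same projections $e_\chi$. Trivially, so do $J$ and $J\cap L$. This proves (1).

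Proposition~\ref{p:rho}(1) and (3) also show that, for invariant ideals $J_i$,
\begin{equation}\label{eq:prime}
e_\chi\in\sum_iJ_i\quad\Longrightarrow\quad e_\chi\in J_i\text{ for some }i.
\end{equation}
Hence a down-set $U$ can be recovered from $\sum_{p\in U}I_p$, and (2) follows from the first paragraph. Applying the first paragraph and~\eqref{eq:prime} to $I_p$ gives the first assertion of (3), and thus finiteness. Finally, $L$ is the sum of the $I_p$ and has a greatest proper ideal, so $L=I_p$ for some $p$.
\end{proof}

It follows that $I_p^-$ is the largest invariant ideal properly contained in $I_p$. We next determine the quotient. Write $\mathcal K$ for the compact operators on $\ell^2(\mathbb N)$, and $M_\infty$ for finitely supported $\mathbb N\times\mathbb N$ matrices. By Theorem~\ref{t:graded}(1), the condition $e\in\gen r$ below has the same meaning in $L$ and in $\Oo$.

\begin{prop}\label{p:factors}
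Let $(w,\chi)$ represent $p\in P$, and let $e,t,r,\rho$ be as in Section~\ref{s:compress}.
\begin{enumerate}
\item Suppose that $e\in\gen r$. Then no ideal of $A$ lies strictly between $I_p^-$ and $I_p$. If $A=\Oo$, then $I_p/I_p^-$ is purely infinite and simple.
\item Suppose that $e\notin\gen r$. Then $\gen r=I_p^-$, and $J\mapsto\rho(J)$ is a bijection from the ideals of $A$ between $I_p^-$ and $I_p$ onto the ideals of $R$. The quotient $I_p/I_p^-$ is isomorphic to $M_\infty(\C[z,z^{-1}])$ if $A=L$, and to $\mathcal K\otimes C(\T)$ if $A=\Oo$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $I_p^-\subsetneq J\subseteq I_p$. The invariant ideal $\sum_\lambda\gamma_\lambda(J)$ must be $I_p$. By Proposition~\ref{p:rho}, we get $\rho(J)\neq0$, and then $r\in J$. So $J=I_p$.

Now let $A=\Oo$, let $b\in I_p\setminus I_p^-$ be positive, and write $\precsim$ for Cuntz subequivalence. We have $\gen b+I_p^-=I_p$ and $\rho(I_p^-)=0$. By polarization, there is $x\in\Oo$ with $f=\rho(x^*bx)\neq0$. Then $T(f)$ is positive, so $f\geq0$, and $T(f)\precsim b$. By~\eqref{eq:toeplitz},
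\[(t^ir)^*T(f)(t^jr)=\hat f(i-j)r.\]
The matrix $(\hat f(i-j))_{0\leq i,j<k}$ is positive definite, since its quadratic form is $\xi\mapsto\int_\T f\,|\sum_j\xi_jz^j|^2$. Hence $r\otimes1_k\precsim b$ for every $k$. As $e\in\gen r$, we get $e\precsim b$. So every nonzero hereditary subalgebra of $I_p/I_p^-$ contains a projection equivalent to the image of $e$. That image is infinite, because $r\notin I_p^-$.

(2) Put $D=\gen r$. This ideal is invariant, so $\rho(D)=0$. Modulo $D$, the element $t$ is a unitary of the corner defined by $e$. Thus $T$ induces a $\ast$-homomorphism $R\to e(A/D)e$, which is injective as $\rho(D)=0$. For $b\in eAe$ we have
\[b-T(\rho(b))\equiv t^k\big(t^{*k}bt^k-T(\rho(b))\big)t^{*k}\pmod D.\]
The right-hand side tends to zero, and is eventually zero if $b\in L$. Hence $R\cong e(A/D)e$, with inverse induced by $\rho$.

Take first $A=L$. By Theorem~\ref{t:graded}(1), the graded $\ast$-algebra $L/D$ embeds in $\Oo/\overline D$. The elements of degree zero in $e(L/D)e$ are the multiples of $e$. So every nonzero homogeneous $x\in(L/D)e$ satisfies $x^*x=\lambda e$ with $\lambda>0$. Choose a homogeneous spanning sequence of $(L/D)e$ that begins with $e$, and apply the Gram--Schmidt process: replace each term $x$ by $x-\sum_jy_jy_j^*x$, where the $y_j$ are the terms already obtained, then discard it if it is zero and normalize it otherwise. This gives homogeneous elements $y_1=e,y_2,\ldots$ with
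\[y_i^*y_j=\delta_{i,j}e,\qquad I_p/D=\sum_{i,j}y_i\,e(L/D)e\,y_j^*.\]
Thus $I_p/D$ is an algebra of finitely supported matrices over $\C[z,z^{-1}]$. If there were only finitely many $y_i$, it would be a unital direct summand of $L/D$, and $L$ would have a nonzero finite-dimensional quotient. The relations forbid this, as $|\X|\geq2$. So $I_p/D\cong M_\infty(\C[z,z^{-1}])$. For $A=\Oo$, the same matrix units $y_iy_j^*$ give $I_p/D\cong\mathcal K\otimes C(\T)$.

In both cases the ideals of $I_p/D$ are ideals of $A/D$, and compression by $e$ matches them with the ideals of $R$. So $\rho$ is a bijection from the ideals between $D$ and $I_p$ onto those of $R$. Since $D\subseteq I_p^-$ and $\rho(I_p^-)=0$, we conclude that $D=I_p^-$.
\end{proof}

The two cases are distinguished by the existence of an ideal strictly between $I_p^-$ and $I_p$, so they depend only on $p$.

\begin{df}
We call $p\in P$ \emph{circular} if case (2) holds, and write $P^\circ$ for the set of circular elements. A family $(\mathfrak a_p)_{p\in P}$ of ideals of $R$ is \emph{admissible} if
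\begin{enumerate}
\item $\mathfrak a_p\in\{0,R\}$ whenever $p\notin P^\circ$;
\item $\mathfrak a_q=R$ whenever $q<p$ and $\mathfrak a_p\neq0$.
\end{enumerate}
\end{df}

The greatest element $p$ of $P$ is not circular, since in $L$ we have $I_p=L$ and $I_p^-=\Iess$. For each $p\in P$, fix a representative, and let $\rho_p$ be the associated map.

\begin{thm}\label{t:main}
Let $(G,\X)$ be a contracting self-similar group. The map $J\mapsto(\rho_p(J))_{p\in P}$ is a lattice isomorphism
\begin{enumerate}
\item from the ideals of $\C(G,\X)$ onto the admissible families of ideals of $\C[z,z^{-1}]$;
\item from the closed ideals of $\Oo(G,\X)$ onto the admissible families of closed ideals of $C(\T)$.
\end{enumerate}
Closure in $\Oo(G,\X)$ corresponds to closure in $C(\T)$, and intersection with $\C(G,\X)$ corresponds to intersection with $\C[z,z^{-1}]$.
\end{thm}
\begin{proof}
Suppose that $\rho_p(J)\neq0$. By Propositions~\ref{p:rho}(2) and~\ref{p:factors}, $J$ contains $I_p^-$, and it contains $I_p$ if $p\notin P^\circ$. So the family of $J$ is admissible.

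Conversely, let $(\mathfrak a_p)$ be admissible. For each $p$ with $\mathfrak a_p\neq0$, Proposition~\ref{p:factors} provides an ideal $J_p$ between $I_p^-$ and $I_p$ with $\rho_p(J_p)=\mathfrak a_p$. We have $\rho_q(J_p)=R=\mathfrak a_q$ for $q<p$, and $\rho_q(J_p)\subseteq\rho_q(I_p)=0$ for $q\not\leq p$. Hence the sum of these ideals has the given family.

The map preserves intersections. To prove injectivity, it therefore suffices to consider ideals $J\subseteq J'$ with the same family. List $P$ as $p_1,p_2,\ldots$ so that every initial segment is a down-set. Put $F_0=0$ and $F_i=I_{p_1}+\cdots+I_{p_i}$. Fix $i\geq1$ and let $p=p_i$. An ideal $E$ between $F_{i-1}$ and $F_i$ equals $F_{i-1}+(E\cap I_p)$. Here $E\cap I_p$ contains $I_p^-$, and $\rho_p(E\cap I_p)=\rho_p(E)$. By Proposition~\ref{p:factors}, $E$ is determined by $\rho_p(E)$. Since $\rho_p(F_{i-1})=0$ and $\rho_p(F_i)=R$, it follows that
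\[(J\cap F_i)+F_{i-1}=(J'\cap F_i)+F_{i-1}.\]
Therefore $J'\cap F_i=(J\cap F_i)+(J'\cap F_{i-1})$. By induction, $J\cap F_i=J'\cap F_i$ for all $i$. The last $F_i$ is $A$, so $J=J'$.

The final assertion is Proposition~\ref{p:rho}(4).
\end{proof}

\begin{cor}\label{c:consequences}
Let $(G,\X)$ be a contracting self-similar group.
\begin{enumerate}
\item The primitive ideals of $\Oo$ are parametrized by $(P\setminus P^\circ)\sqcup(P^\circ\times\T)$. Each is the closure of an ideal of $L$.
\item The following are equivalent: $P^\circ=\emptyset$; closure is a bijection from all ideals of $L$ onto all ideals of $\Oo$; $L$ has finitely many ideals; $\Oo$ has finitely many ideals; $\Oo$ is purely infinite.
\item The algebra $L$ has a unique $C^*$-norm if and only if no minimal element of $P$ is circular.
\end{enumerate}
\end{cor}
\begin{proof}
As $\Oo$ is separable, a proper ideal is primitive exactly when it is not the intersection of two larger ideals. For an admissible family, put $U=\{p\mid\mathfrak a_p\neq R\}$. Then $\mathfrak a_q=0$ whenever $q>p\in U$. At a minimal element of $U$, the family can be enlarged subject only to condition (1) of admissibility. So, for a primitive ideal, $U=\{q\mid q\geq p\}$ for some $p$, and $\mathfrak a_p$ is maximal if $p\in P^\circ$. Conversely, every family strictly larger than one of this kind has $R$ in position $p$, so these families give primitive ideals. Each maximal ideal of $C(\T)$ is generated by some $z-\zeta$. This proves (1).

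If $P^\circ=\emptyset$, then all ideals are invariant, and Theorem~\ref{t:graded} applies. If $p\in P^\circ$, then both algebras have infinitely many ideals. Moreover, an ideal $J$ for which $\rho_p(J)$ consists of the functions vanishing on a half circle is not the closure of $J\cap L$. Pure infiniteness passes to ideals, quotients and extensions~\cite[Proposition~4.3 and Theorem~4.19]{KR}, and $\mathcal K\otimes C(\T)$ is not purely infinite. Now (2) follows from Proposition~\ref{p:factors}, since $F_i/F_{i-1}\cong I_{p_i}/I_{p_i}^-$.

The $C^*$-norm is unique exactly when every nonzero ideal $J$ of $\Oo$ meets $L$ nontrivially. Such a $J$ has $\rho_p(J)\neq0$ for some minimal $p$, and it contains $I_p$ if $p\notin P^\circ$. If a minimal $p$ is circular, take the half circle ideal at $p$ and zero elsewhere. The resulting $J$ has $J\cap L=0$.
\end{proof}

\section{The posets that occur}

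\begin{prop}\label{p:bound}
We have $|P|\leq n-\lceil\log_2n\rceil$.
\end{prop}
\begin{proof}
Let $S\subseteq\C^{\Nuc}$ be the preimage of $\Iess$, and let $\delta$ be its codimension. There is a chain of $|P|$ proper graded ideals, so $|P|-1\leq\dim S=n-\delta$ by Lemma~\ref{l:nucleus}.

For words $u,v$ of equal length, consider the functional $c\mapsto\sum_{g(v)=u}c_g$ on $\C^{\Nuc}$. The set $\{g\mid g(v)=u\}$ is a union of classes of $\equiv_{vv'}$ for every $v'$. So the functional vanishes on $S$, by Theorem~\ref{t:SS}(2). These functionals take the values $0$ and $1$ on $\Nuc$, and they separate its points because the action is faithful. The empty words give the functional that is constantly $1$ on $\Nuc$. Extend it, within this family, to a basis of the span of the family. The other members of the basis, at most $\delta-1$ in number, still separate the points of $\Nuc$. Hence $n\leq2^{\delta-1}$, and the bound follows.
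\end{proof}

Our examples come from one construction. Let $Y$ be a nonempty finite set. Let $\Phi$ be a finite family of partial maps of $Y$ that includes the empty map; repetitions are allowed. Let $G$ be the elementary abelian $2$-group with basis $\{b_y\mid y\in Y\}$, and put
\[\X=(Y\times\{0,1\})\sqcup\Phi.\]
The generator $b_y$ exchanges $(y,0)$ and $(y,1)$ and fixes the other letters. Sections at letters of $Y\times\{0,1\}$ are trivial. The section at $\phi\in\Phi$ is the endomorphism of $G$ that sends $b_y$ to $b_{\phi(y)}$ when $\phi(y)$ is defined, and to $1$ otherwise. This is a faithful self-similar action, and it is contracting because $G$ is finite.

For $U\subseteq Y$, let $B_U$ be generated by the $b_y$ with $y\in U$, and put $f_U=\prod_{y\in U}\frac12(1-b_y)$. Then $f_Us_x=0$ for $x\in Y\times\{0,1\}$ if $|U|\geq2$, and
\begin{equation}\label{eq:fU}
f_Us_\phi=\begin{cases}s_\phi f_{\phi(U)},&\text{if $\phi$ is defined on all of $U$},\\0,&\text{otherwise.}\end{cases}
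\end{equation}
Suppose that $\phi\in\Phi$ is the identity map of a subset $U'$. Then $H_{\phi^\infty}=B_{U'}$, so $\gen{f_{U'}}\in P$. Moreover,
\begin{equation}\label{eq:separate}
f_Us_us_\phi=0\text{ for all }u\in\X^*\quad\Longrightarrow\quad f_{U'}\notin\gen{f_U}.
\end{equation}
Indeed, $G$ fixes the letter $\phi$, so the hypothesis gives $f_Us_ugs_v^*s_\phi^k=0$ for $k>|v|$. Thus each element of $Lf_UL$ kills a power of $s_\phi$, whereas $f_{U'}s_\phi^k=s_\phi^kf_{U'}\neq0$. For the empty map, the conclusion of~\eqref{eq:separate} is that $\gen{f_U}$ is proper.

Given a finite directed graph $E$ with a loop at every vertex, we apply the construction as follows. Let $Y$ be the disjoint union of the sets $U_p=\{(p,1),(p,2)\}$, one for each vertex $p$. Let $\Phi$ consist of the empty map and, for each edge from $p$ to $q$, the map $(p,i)\mapsto(q,i)$ with domain $U_p$. Write $B_p$ and $f_p$ for $B_{U_p}$ and $f_{U_p}$. Every minimal projection of $\C B_p$ other than $f_p$ has the form $e=\frac14(1\pm b)(1+b')$, where $b,b'$ are the two generators in some order. If $x$ is a letter moved by $b$, then $s_x^*es_x=\frac12$. Hence all these other projections generate $L$.

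\begin{thm}\label{t:sharp}
\begin{enumerate}
\item For every $n\geq1$, the maximum of $|P(G,\X)|$ over all contracting groups with a nucleus of size $n$ is $n-\lceil\log_2n\rceil$.
\item A finite poset with a distinguished subset is isomorphic to $(P,P^\circ)$ for some contracting group if and only if it has a greatest element and that element is not distinguished.
\end{enumerate}
\end{thm}
\begin{proof}
Only the existence of examples remains to be shown. The trivial group covers $n=1$ and the one-element poset.

(1) Let $n\geq2$ and $|Y|=k=\lceil\log_2n\rceil$. Since $k+1\leq n\leq2^k$, there is a family $\Delta$ of exactly $n$ subsets of $Y$ that contains the singletons and is closed under taking subsets. Let $\Phi$ consist of the identity maps of the members of $\Delta$. The nucleus is $\bigcup_{U\in\Delta}B_U$, which has $n$ elements. If $U,U'\in\Delta$ with $|U|\geq2$ and $U\not\subseteq U'$, then~\eqref{eq:fU} and~\eqref{eq:separate} give $f_{U'}\notin\gen{f_U}$. So the $n-k$ ideals $\gen{f_U}$ with $U\in\Delta$ and $|U|\neq1$ are distinct elements of $P$.

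(2) Let the vertices of $E$ be the elements of the poset other than the greatest. Draw an edge from $p$ to $q$ whenever $q<p$. Add one loop at each distinguished vertex and two loops at every other vertex. For the resulting group, $H_{w^\infty}=B_p$ if $w$ is a closed path at $p$. For any other $w$, all sections at $w^2$ are trivial, and so is $H_{w^\infty}$. Hence $P$ consists of $L$ and the ideals $\gen{f_p}$.

We have $f_ps_u=s_uf_q$ if $u$ is a path from $p$ to $q$, and $f_ps_u=0$ if $u$ is not a path starting at $p$. By~\eqref{eq:separate}, each $\gen{f_p}$ is proper, and $f_q\in\gen{f_p}$ exactly when $q\leq p$. So $P$ is the given poset. For a loop $\ell$ at $p$, we may take $e=f_p$ and $t=s_\ell f_p$ in Definition~\ref{d:periodic}. Then $r$ is the sum of the projections $s_xf_qs_x^*$ over the edges $x\neq\ell$ leaving $p$, where $q$ is the end of $x$. By~\eqref{eq:prime}, $f_p\in\gen r$ exactly when there is a second loop at $p$.
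\end{proof}

The next example shows that Theorem~\ref{t:graded} needs contraction, even for abelian groups generated by a finite automaton.

\begin{eg}\label{e:noncontracting}
Let $\X=\{0,1,2,3,\ell\}$. Define $b$ by
\[b(0w)=1w,\qquad b(1w)=0b(w),\qquad b(\ell w)=\ell b(w),\]
and let it fix the words beginning with $2$ or $3$. Define $c$ in the same way, with the roles of $0,1$ and $2,3$ exchanged. Then $b$ and $c$ generate a self-similar group $G\cong\Z^2$. For each character $\omega\in\widehat G=\T^2$, there is a representation $\pi_\omega$ of $\Oo$ on $\ell^2(\X^*\ell^\infty)$ with
\[\pi_\omega(s_x)\delta_\xi=\delta_{x\xi},\qquad\pi_\omega(g)\delta_{u\ell^\infty}=\omega(g|_u)\delta_{g(u)\ell^\infty}.\]
For an open set $\Omega\subseteq(\T\setminus\{1\})^2$, let $J_\Omega$ be the gauge-invariant ideal generated by all $f(b,c)$ with $f\in C_0(\Omega)$. Such an element commutes with $s_\ell$. It kills $s_x$ for $x\neq\ell$, since $bs_x=s_x$ or $cs_x=s_x$. So $\pi_\omega(f(b,c))$ is $f(\omega)$ times the projection onto $\delta_{\ell^\infty}$. Thus $\pi_\omega(J_\Omega)=0$ exactly when $\omega\notin\Omega$, and the ideals $J_\Omega$ are all distinct.

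For $a\in L$, the matrix entries of $\pi_\omega(a)$ are Laurent polynomials in $\omega$. If $\Omega$ is nonempty and not dense, it follows that every $\pi_\omega$ kills $J_\Omega\cap L$. Hence $J_\Omega\cap L$ is not dense in $J_\Omega$.
\end{eg}

\section{A polynomial-time algorithm}

The input to our algorithms is the table of the values $g(x)$ and $g|_x$, for $g\in\Nuc$ and $x\in\X$. The algorithms of~\cite{SS23,GNSV} search through partitions or subsets of $\Nuc$. We work instead with linear spans of the operators $M_{u,v}$, as in the equivalence test for probabilistic automata~\cite{Tzeng}. All these operators are $0$--$1$ matrices, so their entries do not grow.

Over $\Q$ or $\mathbb F_p$, a set $\B$ is found as follows. Choose a basis of the span of the $M_{y,x}$ with $x,y\in\X$ from among these operators. Then, for pairs $(u,v)$ already chosen and letters $x,y$, adjoin $(uy,vx)$ whenever its operator is not in the current span. This stops after at most $n^2$ additions, and all the words have length at most $n^2$.

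The operators $M_{u,v}$ are defined in the same way on $K^Q$, for any finite set $Q\subseteq G$ closed under sections. Let $Z(Q)$ be the kernel of $K^Q\to K(G,\X)$, and let $S\subseteq K^{\Nuc}$ be the preimage of $\Iess$.

\begin{lma}\label{l:kernel}
An element of $K^Q$ lies in $Z(Q)$ if and only if all words of length $|Q|$ annihilate it. Over a prime field, linear equations for $Z(Q)$ can be computed from the table of $Q$ in polynomial time.
\end{lma}
\begin{proof}
Let $Z_k$ be the common kernel of the $M_{u,v}$ with $u,v\in\X^k$. These spaces increase, and their union is $Z(Q)$ by Theorem~\ref{t:SS}(1). We have $c\in Z_{k+1}$ if and only if $M_{y,x}c\in Z_k$ for all letters $x,y$. So the chain is constant from its first repetition on, and $Z(Q)=Z_{|Q|}$. Given a basis of the span of the operators of length $k$ that consists of such operators, multiply it by all $M_{y,x}$ and extract a basis for length $k+1$. After $|Q|$ steps this gives the equations.
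\end{proof}

The next lemma provides a short word that plays the role of the minimal component of the simplicity graph in~\cite[Section~5]{SS23}.

\begin{lma}\label{l:settle}
One can compute in polynomial time a word $w_0$ such that, over every field,
\[S=\{c\in K^{\Nuc}\mid uw_0\text{ annihilates }c\text{ for all }u\in\X^*\}.\]
\end{lma}
\begin{proof}
The \emph{pair graph} has vertex set $\Nuc\times\Nuc$, with an edge labeled $x$ from $(g,h)$ to $(g|_x,h|_x)$ whenever $g(x)=h(x)$. Thus $g\equiv_vh$ if and only if $v$ labels a path from $(g,h)$ to the diagonal. Say that $v$ \emph{settles} $(g,h)$ if either $g\equiv_vh$, or $g\not\equiv_{vv'}h$ for all $v'$. This property passes to extensions of $v$. If $v$ does not settle $(g,h)$, a search in the pair graph finds $v'$ of length at most $n^2$ with $g\equiv_{vv'}h$. Treating the pairs one at a time, we obtain a word $w_0$ of length at most $n^4$ that settles them all.

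Every word $uw_0$ also settles all pairs $(g,h)$. This is clear if $g(u)\neq h(u)$, and otherwise it holds because $w_0$ settles $(g|_u,h|_u)$. So the relations $\equiv_{uw_0}$ and $\equiv_{uw_0v}$ agree on $\Nuc$ for every $v$. The lemma now follows from Theorem~\ref{t:SS}(2).
\end{proof}

\begin{thm}\label{t:fields}
Given the nucleus of a contracting group $(G,\X)$, one can compute in polynomial time the set of characteristics of the fields $K$ for which $K(G,\X)$ is simple. Every characteristic $p>|\Nuc|$ gives the same answer as characteristic zero.
\end{thm}
\begin{proof}
By Lemma~\ref{l:nucleus}, the algebra is simple exactly when the inclusion $Z(\Nuc)\subseteq S$ is an equality. By Lemma~\ref{l:settle}, $S$ is the common kernel of the operators $M_{g(w_0),w_0}M$, where $g\in\Nuc$ and $M$ is the identity or $M_{u,v}$ with $(u,v)\in\B$. Together with Lemma~\ref{l:kernel}, this reduces simplicity to comparing two ranks over the prime field. We make the comparison over $\Q$ and over $\mathbb F_p$ for each prime $p\leq n$.

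It remains to prove the last assertion. By Proposition~\ref{p:detect}, the algebra is simple if and only if $\Iess\cap KH=0$ for every $H=H_{w^\infty}$. On $H$, the classes of $\equiv_{uw_0}$ are the left cosets of the subgroup $\{h\in H\mid hs_{uw_0}=s_{uw_0}\}$. Let $\Omega$ be the disjoint union of the finitely many coset spaces that arise as $u$ varies. It does not depend on $K$. By Lemma~\ref{l:settle}, $\Iess\cap KH$ consists of the elements that kill all the identity cosets in $K\Omega$. Being a two-sided ideal, it is the annihilator of $K\Omega$. If $p>n$, then $p$ does not divide $|H|$. Over splitting fields, the group algebras are then semisimple, and reduction modulo $p$ is a bijection on irreducible representations~\cite[Section~15.5]{Serre}. So the annihilator of $K\Omega$ vanishes in characteristic $p$ if and only if it does in characteristic zero.
\end{proof}

We return to $K=\C$. To compute $P$ we need a test for membership in an ideal.

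\begin{lma}\label{l:member}
Let $a\in V$ and let $(w,\chi)$ be a periodic character. Then $e_\chi\in\gen a$ if and only if $e_\chi$ is a linear combination in $L$ of the elements $g(s_u^*as_v)h$ with $g,h\in\Nuc$ and $(u,v)\in\B$.
\end{lma}
\begin{proof}
Suppose that $e_\chi\in\gen a$. Taking components of degree zero, we write $e_\chi$ as a linear combination of products $b_1ab_2$, where $b_1,b_2$ are monomials whose degrees sum to zero. Choose a large $k$ such that $s_w^k$ commutes with $H_{w^\infty}$. Then $s_w^{*k}e_\chi s_w^k=e_\chi$. By~\eqref{eq:contract}, each $s_w^{*k}b_1ab_2s_w^k$ is zero or has the form $g(s_u^*as_v)h$, with $g,h\in\Nuc$ and $|u|=|v|\geq1$. Now expand $M_{u,v}$ in the basis given by $\B$. The converse is clear.
\end{proof}

\begin{lma}\label{l:defect}
For a periodic character $(w,\chi)$, we have $\gen r=\gen{e_\chi(1-s_w^ns_w^{*n})}$.
\end{lma}
\begin{proof}
For a prefix $u$ of $w^\infty$, put $q_u=1-s_us_u^*$. These projections increase with $|u|$ and commute with $H_{w^\infty}$. In particular, $\gen{eq_u}=\gen{e_\chi q_u}$. If $|u|=k\deg t$ with $k\geq1$, then Lemma~\ref{l:monoid} gives $t^kt^{*k}=\tau^{mk}\theta^{mk}(e)\tau^{*mk}=es_us_u^*$. Hence $eq_u=\sum_{i=0}^{k-1}t^irt^{*i}$, which generates $\gen r$. By monotonicity, $\gen{eq_u}=\gen r$ whenever $|u|\geq\deg t$. This applies to $u=w^n$.
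\end{proof}

\begin{thm}\label{t:compute}
Given the nucleus of a contracting group, one can compute the poset $P$ and its subset $P^\circ$ in polynomial time. In particular, the conditions in Corollary~\ref{c:consequences}(2) and (3) are decidable in polynomial time.
\end{thm}
\begin{proof}
By minimizing the product automaton, we obtain the table of $\Nuc^3\subseteq G$ and the multiplication map $\Nuc\times\Nuc\times\Nuc\to\Nuc^3$. Compute $\B$ and equations for $Z(\Nuc^3)$ over $\Q$. For $(u,v)\in\B$, the group $H_{v^\infty}$ is the set of periodic points of the partial map $M_{v,v}$ of $\Nuc$, so we can find its multiplication table. The irreducible characters of a finite group can be computed from its multiplication table in polynomial time~\cite{BR}. By Theorem~\ref{t:graded}(3), this gives at most $n^3$ periodic characters that represent all of $P$. The coefficients of each $e_\chi$ lie in a cyclotomic field of conductor at most $n$.

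By Lemma~\ref{l:member}, deciding whether $e_\chi\in\gen{e_\psi}$ means solving a linear system in $\C^{\Nuc^3}/Z(\Nuc^3)$. The system has polynomial size and is defined over a cyclotomic field of conductor at most $n^2$, so it can be solved in polynomial time. This determines $P$ and its order.

To test whether $(w,\chi)$ is circular, write $1-s_w^ns_w^{*n}=\sum_vs_vs_v^*$. Here $v$ runs over the words of length at most $n|w|$ that first differ from $w^\infty$ in their last letter. By Lemma~\ref{l:defect} and~\eqref{eq:matrix}, $\gen r$ is generated by the polynomially many elements $s_{h(v)}^*e_\chi s_v\in V$, with $h\in H_{w^\infty}$. By~\eqref{eq:prime}, it contains $e_\chi$ if and only if the ideal generated by one of them does. Lemma~\ref{l:member} decides this.
\end{proof}

For simplicity alone there is a closed formula. Define positive semidefinite $\Nuc\times\Nuc$ matrices by
\[\Gamma_k(g,h)=|\X|^{-k}\,|\{v\in\X^k\mid g\equiv_vh\}|.\]
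Their entries increase with $k$; let $\Gamma_\infty$ be the limit. Matrices of this kind were used for multispinal groups by Yoshida~\cite{Yos}. Recall that $\mathsf{NL}$ is nondeterministic logarithmic space, that $\mathsf{NC}^2$ consists of the problems solved by uniform circuits of polynomial size and depth $O(\log^2)$, and that $\mathsf{NL}\subseteq\mathsf{NC}^2\subseteq\mathsf P$.

\begin{thm}\label{t:nc}
For a contracting group $(G,\X)$, the algebra $\Oo(G,\X)$ is simple if and only if $\operatorname{rank}\Gamma_n=\operatorname{rank}\Gamma_\infty$. Deciding this from the nucleus is in $\mathsf{NC}^2$, and is $\mathsf{NL}$-hard under logarithmic-space reductions.
\end{thm}
\begin{proof}
For $c\in\C^{\Nuc}$, the number $c^*\Gamma_kc$ is the average over $v\in\X^k$ of
\[\nu(v)=\sum_{C\in\Nuc/{\equiv_v}}\Big|\sum_{g\in C}c_g\Big|^2.\]
The function $\nu$ takes finitely many values on $\X^*$, and vanishes exactly at the words that annihilate $c$. So $\ker\Gamma_n=Z(\Nuc)$ by Lemma~\ref{l:kernel}. If $c\in S$, then $\nu$ vanishes at every word containing $w_0$ as a factor. The proportion of such words tends to $1$, so $c^*\Gamma_\infty c=0$. If $c\notin S$, then $\nu$ is bounded away from zero on some set $u\X^*$, so $c^*\Gamma_\infty c>0$. Hence $\ker\Gamma_\infty=S$. This proves the criterion for $L$, and so for $\Oo$.

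The entries of $\Gamma_n$ are obtained by counting paths of length $n$ in the pair graph. The entry $\Gamma_\infty(g,h)$ is $1$ on the diagonal, and $0$ at pairs from which the diagonal cannot be reached. At the remaining pairs it solves
\[\Gamma_\infty(g,h)=|\X|^{-1}\sum_{x\,:\,g(x)=h(x)}\Gamma_\infty(g|_x,h|_x).\]
This system is nonsingular, since the diagonal can be reached from each of these pairs. Reachability, and powers, inverses and ranks of rational matrices, are computable in $\mathsf{NC}^2$~\cite{Cook,Mul}. This gives the upper bound.

For hardness, we reduce from the question of whether a vertex $o$ of a directed graph can be reached from a vertex $o'$. Add a loop at every vertex and an edge from every vertex to $o'$. In the resulting graph $E$, the question becomes whether every vertex reaches $o$. Take the group associated with $E$ before Theorem~\ref{t:sharp}, but add to $\Phi$ the constant map $\psi\colon U_o\to\{(o,1)\}$. The nucleus is $\bigcup_pB_p$, and its table can be written in logarithmic space.

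If $p$ does not reach $o$, then $f_ps_u=0$ unless $u$ is a path starting at $p$. So $\gen{f_p}$ is a nonzero proper ideal, by~\eqref{eq:separate}. Suppose instead that every vertex reaches $o$. The element $s_\psi^*f_os_\psi=\frac12(1-b_{(o,1)})$ generates $L$, as one sees by compressing with a letter moved by $b_{(o,1)}$. Hence every $f_p$ generates $L$, and so does every minimal projection of every $\C B_p$. Each $H_{w^\infty}$ lies in some $B_p$, determined by the last letter of $w$. Therefore $|P|=1$, and $\Oo$ is simple.
\end{proof}

We close with the two groups considered at the end of~\cite{GNSV}. Both act on $\X=\{0,1\}$ with nucleus $\{1,a,b,c,d\}$. The element $a$ exchanges the letters and has trivial sections. The elements $b,c,d$ fix the letters and form a Klein four-group together with $1$. Their sections at $0$ are $a,a,1$.

For the Grigorchuk group, the sections of $b,c,d$ at the letter $1$ are $c,d,b$. The linear system above gives $\Gamma_\infty(1,b)=1/7$, $\Gamma_\infty(1,c)=2/7$ and $\Gamma_\infty(1,d)=4/7$. The eigenvalues of $\Gamma_\infty$ are $1$, $2$, $2/7$, $4/7$ and $8/7$. So $S=0$, and we recover the simplicity of $\Oo(G,\X)$ proved in~\cite{CEPSS}.

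For the Grigorchuk--Erschler group, the sections at the letter $1$ are $b,d,c$. Then $H_{1^\infty}=\{1,b,c,d\}$, and the minimal projection $e=\frac14(1+b-c-d)$ satisfies $es_0=0$ and $es_1=s_1e$. By Lemma~\ref{l:defect}, it defines a circular element of $P$. Proposition~\ref{p:bound} gives $|P|\leq2$, so $P$ is a chain of two elements. Thus the largest proper ideal of $\Oo(G,\X)$ is isomorphic to $\mathcal K\otimes C(\T)$, that of $\C(G,\X)$ is isomorphic to $M_\infty(\C[z,z^{-1}])$, and $\C(G,\X)$ has more than one $C^*$-norm.

\end{document}
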